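\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\e}{\mathrm e}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Embedding the Sally module]{An embedding of the Sally module and the first normal Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuti, Ozeki and Rossi determined the structure of the normal filtration of an
$\m$-primary ideal whose first normal Hilbert coefficient exceeds Itoh's lower bound by one.
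We give a short, elementary proof of their theorem. The relevant quotient of the Sally
module is embedded in a module built from copies of a polynomial ring, and its freeness
then follows by cancelling a greatest common divisor.
\end{abstract}

\maketitle

\section{Introduction}

When a Hilbert coefficient of a primary ideal is close to a known bound, the associated
graded ring often has large depth and the whole Hilbert function can be computed. An account
of this theme is given in \cite{RV}. The results are especially rigid for the filtration by
integral closures of powers, which is the subject of this paper.

Let $(R,\m)$ be an analytically unramified Cohen--Macaulay local ring of dimension $d>0$
whose residue field is infinite. Fix an $\m$-primary ideal $I$ and a minimal reduction
$J=(a_1,\dots,a_d)$ of $I$. By a theorem of Rees \cite{Rees},
$\ov{I^{n+1}}=J\ov{I^n}$ for all large $n$. We write $\ov{\mathrm r}_J(I)$ for the least
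$r\ge0$ such that this holds for all $n\ge r$. The \emph{normal Hilbert coefficients} are
defined by
\[
\ell_R(R/\ov{I^{n+1}})=\sum_{i=0}^d(-1)^i\,\ov\e_i(I)\binom{n+d-i}{d-i}\qquad(n\gg0),
\]
where $\ell_R$ is length, and we put $\ov G(I)=\bigoplus_{n\ge0}\ov{I^n}/\ov{I^{n+1}}$.

Itoh \cite{Itoh92} proved that
\begin{equation}\label{bound}
\ov\e_1(I)\ \ge\ \ov\e_0(I)-\ell_R(R/\ov I)+\ell_R(\ov{I^2}/J\ov I),
\end{equation}
with equality exactly when $\ov{\mathrm r}_J(I)\le2$; see also \cite{EV,GR}.
Corso, Polini and Rossi \cite{CPR} and Phuong \cite{Phu} showed that
$\depth\ov G(I)\ge d-1$ when $\ov\e_1(I)=\ov\e_0(I)-\ell_R(R/\ov I)+1$.
Masuti, Ozeki and Rossi \cite[Theorem 3.1]{MOR} then described completely the case in which
the two sides of \eqref{bound} differ by one. They found again that $\depth\ov G(I)\ge d-1$,
although the analogous statement for the powers of an integrally closed ideal is false
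\cite[Theorem 5.1]{OR}. Our purpose is to give a simpler proof of their theorem.

The central object is the quotient $C=\bigoplus_{n\ge2}\ov{I^{n+1}}/J^{n-1}\ov{I^2}$ of the
Sally module of Vasconcelos \cite{Vas}, taken from a construction of Vaz Pinto \cite{VP}.
One has to show that $C$ is free of rank one over a polynomial ring $B$. The proof in
\cite{MOR}, which is the only one we know, determines the associated primes of $C$ by a local
study of $R[Jt]/\ov{I^2}R[Jt]$, and compares the depths of $C$ and $\ov G(I)$ by induction.
For $d\ge3$ it then transfers Serre's condition $(S_2)$ to $C$ from the normal Rees algebra,
where that condition is supplied by \cite{Phu}. The later paper \cite{MORT} builds on these
results.

We use instead one exact sequence $0\to C\to E\to L\to0$, in which
$L=\bigoplus_{n\ge0}R/\ov{I^{n+1}}$ and $E$ has an explicit filtration by shifted copies of
$B$. Intersecting this filtration with $C$ shows that, in the case at hand, $C$ is a shifted
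ideal of $B$. If the ideal were not principal, an element of least degree would be divisible
in $E$ by a form of positive degree. Normality puts the quotient back in $C$, which is absurd.
The same sequence gives the Hilbert series and the depth. The argument treats all $d$ at once,
and needs no localization, Serre condition, reduction of dimension or Valabrega--Valla criterion.

Apart from textbook material, we quote only the theorem of Rees above and the theorem of
Huneke and Itoh (\cite{Hun}, \cite[Theorem 1]{Itoh88}) that $J\cap\ov{J^2}=J\ov J$ for an
ideal $J$ generated by a regular sequence. In our setting the latter reads
\begin{equation}\label{HI}
J\cap\ov{I^2}=J\ov I .
\end{equation}
Both are also starting points of \cite{MOR}.

Several of the ideas have precedents. The module $L$ and the second sequence in \eqref{seq}
come from Puthenpurakal \cite{Put}. Comparison with a smaller, well understood filtration is
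used in \cite[Chapter 6]{RV}, and graded filtrations of Sally modules are used in \cite{Kum}.
Our divisibility argument is an elementwise form of the principle, applied in \cite{Phu,MOR},
that a torsion-free $(S_2)$-module of rank one over $B$ is free.

Section 2 constructs the embedding, and Section 3 proves the theorem. Section 4 records that
the proof also applies to filtrations with an unmixed associated graded ring.

\section{Embedding the Sally module}

In this section $(R,\m)$ is any Cohen--Macaulay local ring of dimension $d>0$, and
$J=(a_1,\dots,a_d)$ is a parameter ideal. We fix a descending chain of ideals
$\mathcal I=\{I_n\}_{n\ge0}$ with $I_0=R$, $J\subseteq I_1$ and $I_iI_j\subseteq I_{i+j}$,
and we assume that, for some $r\ge0$,
\begin{equation}\label{hyp}
I_{n+1}=JI_n\ \text{ for all }n\ge r,\qquad\text{and}\qquad J\cap I_2=JI_1 .
\end{equation}
The normal filtration is such a chain, by the theorem of Rees and \eqref{HI}. We set
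\[
G=\bigoplus_{n\ge0}I_n/I_{n+1},\qquad T=R[Jt]\subseteq R[t],\qquad B=T/\m T,\qquad
\lambda=\ell_R(I_2/JI_1).
\]
Let $\e_i$ be the Hilbert coefficients of $\mathcal I$, and let $\HS$ denote Hilbert series.
Recall that $\e_0=\ell_R(R/J)$, and that $\e_i=h^{(i)}(1)/i!$ if $\HS_G(z)=h(z)/(1-z)^d$.

Put $X_i=a_it$. Since $a_1,\dots,a_d$ is a regular sequence, $T/JT$ is the polynomial ring
over $R/J$ in $X_1,\dots,X_d$ \cite[Theorem 1.1.8]{BH}. Consequently
\begin{equation}\label{poly}
T/\fa T\cong(R/\fa)[X_1,\dots,X_d]\qquad\text{for every ideal }\fa\supseteq J .
\end{equation}
In particular $B$ is a polynomial ring over the field $R/\m$.

\begin{defn}
Let $F_1=I_1$ and $F_{n+1}=J^{n-1}I_2$ for $n\ge1$. Define graded $T$-modules
\[
E=\bigoplus_{n\ge0}R/F_{n+1},\qquad L=\bigoplus_{n\ge0}R/I_{n+1},\qquad
C=\bigoplus_{n\ge2}I_{n+1}/F_{n+1},
\]
where $E$ and $L$ are regarded as quotients of $R[t]$, and $C$ as a submodule of $E$.
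\end{defn}

This makes sense because $JF_n\subseteq F_{n+1}\subseteq I_{n+1}$. The module $C$ is the one
denoted by $C^{(2)}$ in \cite{MOR}. The natural maps give exact sequences of graded $T$-modules
\begin{equation}\label{seq}
0\to C\to E\to L\to0\qquad\text{and}\qquad 0\to G\to L\to L(-1)\to0 .
\end{equation}
Moreover
\begin{equation}\label{gens}
C/T_+C=\bigoplus_{n\ge2}I_{n+1}/JI_n ,
\end{equation}
so $C$ is finitely generated by \eqref{hyp}. The modules $E$ and $L$ are not finitely
generated, but $E$ has a very simple structure.

\begin{lem}\label{chain}
Put $\fa_0=I_1$, $\fa_1=J+I_2$ and $\fa_j=J$ for $j\ge2$. Then $E$ is the union of a chain
$0=N_0\subset N_1\subset\cdots$ of graded submodules whose factors are shifts of $B$.
For each $j\ge0$, the factor $B(-j)$ occurs $\ell_R(R/\fa_j)$ times.
\end{lem}

\begin{proof}
Let $E^{(j)}$ be the submodule generated by the classes of $1,t,\dots,t^j$, and let
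$E^{(-1)}=0$. These submodules exhaust $E$, and $E^{(j)}$ has the component
$(J^s+F_{j+s+1})/F_{j+s+1}$ in degree $j+s$, for $s\ge0$. The quotient $E^{(j)}/E^{(j-1)}$ is
generated by the class of $t^j$. We claim that it is $(T/\fa_jT)(-j)$, that is, its component
of degree $j+s$ is $J^s/\fa_jJ^s$.

If $j\ge1$, then $F_{j+s+1}=J^s\cdot J^{j-1}I_2$. So the component is
$J^s/J^s(J+J^{j-1}I_2)$, as claimed.

If $j=0$, the component is $J^s/(J^s\cap F_{s+1})$, and we need $J^s\cap F_{s+1}=J^sI_1$
(compare \cite[Lemma 2.5(1)]{MOR}). The case $s=0$ and the inclusion $\supseteq$ are clear.
For $s\ge1$, an element of $F_{s+1}$ is a combination of monomials of degree $s-1$ in
$a_1,\dots,a_d$ with coefficients in $I_2$. If it lies in $J^s$, then by \eqref{poly} the
coefficients lie in $J\cap I_2=JI_1$. This proves the claim.

By \eqref{poly}, a composition series of $R/\fa_j$ refines the step
$E^{(j-1)}\subset E^{(j)}$ into $\ell_R(R/\fa_j)$ steps with factor $B(-j)$.
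\end{proof}

We draw two conclusions from this chain. The first is that $E$ has the same relations as $B$.
We write $H_i(\mathbf f;-)$ for Koszul homology, and $\mathbf X$ for $X_1,\dots,X_d$.

\begin{prop}\label{koszul}
The module $E$ has the following properties.
\begin{enumerate}
\item Each $f\in T\setminus\m T$ is a nonzerodivisor on $E$.
\item Let $f,g\in T$ have nonzero coprime images in $B$. If $g\xi=f\eta$ with
$\xi,\eta\in E$, then $\xi\in fE$.
\item $H_i(\mathbf X;E)=0$ for all $i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The vanishing of $H_i(\mathbf f;-)$ for all $i>0$ is preserved by extensions and by ascending
unions. By Lemma \ref{chain} it therefore passes from $B$ to $E$. Apply this to the sequences
$(f)$, $(f,g)$ and $\mathbf X$. In (2), the pair $(-\eta,\xi)$ is a $1$-cycle, so it equals
$(-g\zeta,f\zeta)$ for some $\zeta\in E$.
\end{proof}

The second conclusion concerns $C$. The two formulas below are also found in
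\cite[Proposition 2.4]{MOR}.

\begin{prop}\label{hilb}
The module $C$ has a finite filtration whose factors are shifts of nonzero graded ideals of
$B$. If $\rho$ is the number of factors, then
\begin{gather}
\HS_G(z)=\frac{\ell_R(R/I_1)+(\e_0-\ell_R(R/I_1)-\lambda)z+\lambda z^2}{(1-z)^d}
-(1-z)\HS_C(z),\label{series}\\
\e_1=\e_0-\ell_R(R/I_1)+\lambda+\rho .\label{e1}
\end{gather}
\end{prop}

\begin{proof}
Being finitely generated, $C$ lies in some $N_i$. Each quotient
$(C\cap N_i)/(C\cap N_{i-1})$ embeds in $N_i/N_{i-1}$, a shift of $B$. Deleting repetitions
from the chain $\{C\cap N_i\}$ gives the filtration.

By \eqref{seq}, $\HS_G=(1-z)(\HS_E-\HS_C)$, and by Lemma \ref{chain},
$(1-z)^d\HS_E=\sum_j\ell_R(R/\fa_j)z^j$. Here $\ell_R(R/\fa_j)=\e_0$ for $j\ge2$, and
$\ell_R(R/\fa_1)=\e_0-\ell_R(I_2/(J\cap I_2))=\e_0-\lambda$. This yields \eqref{series}.
A nonzero ideal of $B$ has rank one, so $(1-z)^d\HS_C$ is a polynomial with value $\rho$ at
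$z=1$. Multiplying \eqref{series} by $(1-z)^d$ and differentiating at $z=1$ gives \eqref{e1}.
\end{proof}

Normality enters through the next lemma. It expresses the known unmixedness of $\ov G(I)$;
we prove it directly, by the classical argument for almost integral elements.

\begin{lem}\label{normal}
Suppose that $I_n=\ov{J^n}$ for all $n$. Then each homogeneous $f\in T\setminus\m T$ is a
nonzerodivisor on $L$.
\end{lem}

\begin{proof}
Write $f=bt^k$. Given $x\in R$ and $n\ge1$ with $bx\in I_{n+k}$, we must show that $x\in I_n$.
For all $s\ge1$ we have $J^rI_s\subseteq J^s\subseteq F_s$ and $J^2F_s\subseteq J^s$.
Let $p\ge1$. Then
\[
b^p\cdot a_1^rx^p\in a_1^rI_{pn+pk}\subseteq F_{pn+pk}.
\]
By Proposition \ref{koszul}(1), $f^p$ is a nonzerodivisor on $E$. Hence $a_1^rx^p\in F_{pn}$,
and so $a_1^{r+2}x^p\in J^{pn}$. As $p$ is arbitrary, $a_1^{r+2}\,T[xt^n]\subseteq T$.
Since $T$ is Noetherian and $a_1$ is a nonzerodivisor on $R[t]$, the $T$-module $T[xt^n]$ is
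finitely generated. Thus $xt^n$ is integral over $T$, which means that $x\in\ov{J^n}=I_n$.
\end{proof}

\section{Main Theorem}

We now apply Section 2 to $I_n=\ov{I^n}=\ov{J^n}$. Thus $G=\ov G(I)$, $\e_i=\ov\e_i(I)$,
$\lambda=\ell_R(\ov{I^2}/J\ov I)$ and $C=\bigoplus_{n\ge2}\ov{I^{n+1}}/J^{n-1}\ov{I^2}$.

\begin{thm}[{\cite[Theorem 3.1]{MOR}}]\label{main}
For an $\m$-primary ideal $I$ of an analytically unramified Cohen--Macaulay local ring
$(R,\m)$ of dimension $d>0$, with minimal reduction $J=(a_1,\dots,a_d)$, these conditions are
equivalent:
\begin{enumerate}
\item $\ov\e_1(I)=\ov\e_0(I)-\ell_R(R/\ov I)+\lambda+1$;
\item there is $m\ge2$ with $C\cong B(-m)$ as graded $T$-modules;
\item there is $m\ge2$ with $\ell_R(\ov{I^{m+1}}/J\ov{I^m})=1$ and $\ov{I^{n+1}}=J\ov{I^n}$
for all $n\ge2$, $n\ne m$.
\end{enumerate}
When they hold, the integer $m$ is the same in {\rm(2)} and {\rm(3)}, and:
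\begin{enumerate}
\item[(i)] $\ov{\mathrm r}_J(I)=m+1$;
\item[(ii)] the Hilbert series of $\ov G(I)$ is
\[
\frac{\ell_R(R/\ov I)+(\ov\e_0(I)-\ell_R(R/\ov I)-\lambda)z+\lambda z^2-z^m+z^{m+1}}{(1-z)^d};
\]
\item[(iii)] $\ov\e_2(I)=\lambda+m$ if $d\ge2$, and $\ov\e_i(I)=\binom m{i-1}$ for $3\le i\le d$;
\item[(iv)] $\depth\ov G(I)\ge d-1$;
\item[(v)] $\ov G(I)$ is Cohen--Macaulay if and only if $\ov{I^3}\nsubseteq J$, and then $m=2$.
\end{enumerate}
\end{thm}

In \cite{MOR} the constant term of the numerator in (ii) is misprinted as $\ell_R(R/I)$.

\begin{proof}
$(1)\Rightarrow(2)$: By \eqref{e1} we have $\rho=1$, so $C$ is isomorphic to a shift of a
nonzero graded ideal $\fb$ of $B$. Choose a nonzero homogeneous $\xi\in C$ of least degree
$m$; then $m\ge2$. Let $\eta\in C$ be any nonzero homogeneous element. View $\xi$ and $\eta$ as
forms in $\fb$, divide them by their greatest common divisor, and lift the two quotients to
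homogeneous elements $f$ and $g$ of $T$. Then $f$ and $g$ have nonzero coprime images in $B$,
and
\[
g\xi=f\eta .
\]
By Proposition \ref{koszul}(2), $\xi=f\zeta$ for some $\zeta\in E$, which we may take
homogeneous of degree $m-\deg f$. The image of $\zeta$ in $L=E/C$ is killed by $f$, so
$\zeta\in C$ by Lemma \ref{normal}. The minimality of $m$ forces $\deg f=0$. Hence $f$ is a
unit and $\eta\in B\xi$. Therefore $C=B\xi\cong B(-m)$.

$(2)\Rightarrow(1)$: Here $\HS_C(z)=z^m/(1-z)^d$. Substituting in \eqref{series} gives (ii),
and differentiating the numerator at $z=1$ gives (1).

$(2)\Leftrightarrow(3)$: By \eqref{gens}, condition (3) says that $C/T_+C\cong(R/\m)(-m)$.
This certainly follows from (2). Conversely, it implies that $C$ is generated by one element
of degree $m$ which is killed by $\m$. By Proposition \ref{koszul}(1) the annihilator of this
element is exactly $\m T$, so $C\cong B(-m)$.

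(i), (ii) and (iii): Assertion (i) is read off from (3), and (ii) was obtained above. For
$2\le i\le d$, the formula $\e_i=h^{(i)}(1)/i!$ gives
$\e_i=\lambda\binom2i+\binom{m+1}i-\binom mi=\lambda\binom2i+\binom m{i-1}$, which is (iii).

(iv) and (v): Write $H_i(-)=H_i(\mathbf X;-)$. For $i>0$ we have $H_i(C)=0$ by (2), and
$H_i(E)=0$ by Proposition \ref{koszul}(3). The first sequence in \eqref{seq} thus gives
$H_i(L)=0$ for $i\ge2$, and
\[
H_1(L)=\ker(C/T_+C\to E/T_+E).
\]
The module $C/T_+C$ is concentrated in degree $m$. Since $F_{m+1}\subseteq J$, the map in that
degree is $I_{m+1}/JI_m\to R/J$. So $H_1(L)$ is $(J\cap I_{m+1})/JI_m$, placed in degree $m$,
and the map $H_1(L)\to H_1(L)(-1)$ is zero for reasons of degree. The second sequence in
\eqref{seq} now gives
\[
H_i(G)=0\ \text{ for }i\ge2,\qquad H_1(G)\cong(J\cap I_{m+1})/JI_m .
\]
As $G$ is a finite $T$-module and $G/\mathbf XG$ has finite length,
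$\depth G=d-\max\{i:H_i(G)\ne0\}$ \cite[Theorem 1.6.17]{BH}. This proves (iv), and shows that
$G$ is Cohen--Macaulay if and only if $J\cap I_{m+1}=JI_m$. Since $I_{m+1}/JI_m$ has length
one, this is equivalent to $I_{m+1}\nsubseteq J$. For $m=2$ this is the condition in (v). For
$m\ge3$ we have $I_{m+1}\subseteq I_3=JI_2\subseteq J$, so both conditions in (v) fail.
\end{proof}

\section{Applications and Examples}

Proposition \ref{hilb} contains the bound \eqref{bound}, because $\rho\ge0$. It also gives the
case of equality: $\rho=0$ means $C=0$, that is, $\ov{\mathrm r}_J(I)\le2$ by \eqref{gens}.
Since the proof of Theorem \ref{main} uses normality only through \eqref{hyp} and
Lemma \ref{normal}, it yields the following extension.

\begin{cor}\label{unmixed}
Let $R$ and $\mathcal I$ be as in Section~$2$, and suppose that $\dim G/P=d$ for every
associated prime $P$ of $G$. Then Theorem~$\ref{main}$ holds with $\mathcal I$ in place of the
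normal filtration.
\end{cor}

\begin{proof}
It suffices to verify the conclusion of Lemma \ref{normal}. The ring $G$ is finite over
$T/JT$, so each of its associated primes contracts to $\m T$. Hence a homogeneous element
$bt^k\in T\setminus\m T$ is a nonzerodivisor on $G$. If $x\notin I_n$, choose $s<n$ with
$x\in I_s\setminus I_{s+1}$. Then $bx\notin I_{s+k+1}$, and so $bx\notin I_{n+k}$.
\end{proof}

\begin{ex}
The hypothesis on $G$ cannot be omitted. The powers of an integrally closed $\m$-primary ideal
satisfy \eqref{hyp}, by the theorem of Huneke and Itoh. Ozeki and Rossi
\cite[Theorem 5.1]{OR} constructed such ideals for which
$\e_1=\e_0-\ell_R(R/I)+\lambda+1$ and $\depth G\le d-2$. By Corollary \ref{unmixed}, the
associated graded rings of these ideals have embedded primes.
\end{ex}

\end{document}
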